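\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\PNl}{\mathcal{M}_{N,\ell}}
\newcommand{\leqs}{\leq_s}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\up}[1]{\lceil #1/2\rceil}
\newcommand{\down}[1]{\lfloor #1/2\rfloor}

\begin{document}
\title[Multiplicity-free ribbons and chessboards]{A chessboard expansion for
multiplicity-free ribbon Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and van Willigenburg determined exactly when the difference of two
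multiplicity-free ribbon Schur functions is Schur positive. We give a short
proof of their theorem, based on a single enumeration of lattice words. The
enumeration shows that, apart from one hook, the Schur functions occurring in
a multiplicity-free ribbon are indexed by the black squares of a rectangular
chessboard. The Schur positivity order is then containment of boards.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Schur functions correspond to the irreducible representations of the
symmetric groups, and each skew Schur function $s_A$ corresponds to a direct
sum of these. Asking whether one such sum contains another amounts to asking
whether $s_A-s_B$ is \emph{Schur positive}, that is, a non-negative linear
combination of Schur functions. When it is, we write $B\leqs A$. This defines
a partial order once diagrams with the same skew Schur function are
identified.

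The order is only partly understood, even for ribbons. King, Welsh and van
Willigenburg \cite{KWvW} described it for ribbons with weakly decreasing row
lengths. Tom and van Willigenburg \cite{TvW} gave some sufficient and some
necessary conditions, and Tom \cite{Tom} studied the pairs of ribbons whose
difference is a single Schur function. Recently, Sun and Zhao \cite{SZ} found
a sufficient condition involving the reversal of a block of rows, and used it
to identify the maximal connected diagrams.

Our subject is the poset $\PNl$ of ribbons with $N$ boxes and $\ell$ rows that
are \emph{multiplicity-free}, meaning that no Schur function occurs twice in
their expansion. The main result of McNamara and van Willigenburg
\cite[Theorem~5.2]{MvW} gives all of its order relations. They label the
elements by pairs $[a,b]$, and show that two labels are compared coordinate by
coordinate, using a certain total order in each coordinate.

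Their proof, the only one we know of, compares neighbouring ribbons. It
establishes four families of positive differences, by dividing the
Littlewood-Richardson fillings of two ribbons into classes, matching classes
bijectively, and transposing \cite[Lemma~4.1]{MvW}. It then rules out four
families of relations, using among other things necessary conditions from
\cite{McN}; see \cite[Lemma~4.2]{MvW}. These eight statements are translated
into labels and chained together. The list of elements of $\PNl$ comes from
the classification of multiplicity-free skew diagrams by Gutschwager
\cite{Gut} and Thomas and Yong \cite{TY}, together with the classification of
equal ribbon Schur functions in \cite{BTvW}.

We will instead expand a single ribbon. Its fillings, with one exception, can
be given coordinates $(p,q)$ in such a way that $a$ only bounds $p$, $b$ only
bounds $q$, and the content of the filling depends on neither $a$ nor $b$. The
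pairs that occur are the black squares of a rectangular board
(Proposition~\ref{prop:board}). Both directions of the theorem then come from
seeing whether one board fits inside another. No fillings of different ribbons
have to be matched, and none of the results of \cite{BTvW, Gut, McN, MvW, TY}
is assumed. We use only the Littlewood-Richardson rule and, to list the
elements of $\PNl$, the rotation and transposition symmetries.

The labels and the two total orders are those of \cite{MvW}. The general
appearance of the fillings is also displayed there, in the proof of Lemma~4.1,
and our expansion could be recovered by summing the identities of that lemma.
Our contribution is the choice of coordinates, which lets us obtain the
expansion directly and dispense with the eight comparisons.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the
Littlewood-Richardson rule for ribbons. In Section~\ref{sec:labels} we show
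that every multiplicity-free ribbon has a label. Section~\ref{sec:expansion}
contains the expansion, from which we deduce the main result,
Theorem~\ref{th:main}, in Section~\ref{sec:main}. We close with two remarks in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ribbons and their steps}

We draw diagrams in English notation, and in any sequence we write $x^k$ for
$k$ consecutive copies of $x$. A \emph{ribbon} is an edgewise connected skew
diagram containing no 2-by-2 square. We identify it with the list
$\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of its row lengths from top to bottom.
For a ribbon with $N$ boxes and $\ell$ rows, put
\[
H=\ell-1 \qquad\text{and}\qquad W=N-\ell .
\]
Walking along the ribbon from its northeast end to its southwest end, we take
$W$ steps left and $H$ steps down. Recording these as $\sL$ and $\sD$ gives
the \emph{step sequence}. Rows of length greater than one, which we call
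\emph{long}, correspond to the maximal runs of $\sL$'s, and long columns
correspond to the maximal runs of $\sD$'s. Rotating the ribbon by 180 degrees
reverses its step sequence.

\subsection{Ribbon Schur functions}

A word $x_1x_2\cdots x_N$ in the positive integers is \emph{lattice} if, for
every $k$, no prefix contains more copies of $k+1$ than of $k$. Its
\emph{content} $c(x)$ is the partition whose $k$th part is the number of
copies of $k$. We say that the word \emph{fits} a ribbon with $N$ boxes if
\[
x_t\geq x_{t+1} \text{ when step $t$ is $\sL$},
\qquad
x_t< x_{t+1} \text{ when step $t$ is $\sD$}.
\]
These are exactly the words obtained by reading a semistandard filling of the
ribbon from right to left and top to bottom. Thus, if $r(\alpha)$ denotes the
skew Schur function of $\alpha$, the Littlewood-Richardson rule
\cite[Theorem~A1.3.3]{ECII} says that
\begin{equation}\label{eq:lr}
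r(\alpha)=\sum_x s_{c(x)},
\end{equation}
where $x$ runs over the lattice words that fit $\alpha$.

\begin{example}
The ribbon $(2,2,1)$ has step sequence $\sL\sD\sL\sD$. The lattice words that
fit it are $11213$, $11212$ and $11223$, so
$r(2,2,1)=s_{(3,1,1)}+s_{(3,2)}+s_{(2,2,1)}$.
\end{example}

Rotating a skew diagram by 180 degrees does not change its skew Schur function
\cite[Exercise~7.56(a)]{ECII}. Transposing the diagram transposes every
partition in its Schur expansion \cite[Theorem~7.15.6]{ECII}, and so preserves
the property of being multiplicity-free.

\section{Labels of ribbons}\label{sec:labels}

If $H=0$ or $W=0$, the only ribbon is a single row or column and there is
nothing to compare. From now on we fix $N$ and $\ell$ with $H,W\geq1$.

\begin{definition}\label{def:label}
For $1\leq a\leq H$ and $1\leq b\leq W$, the \emph{label} $[a,b]$ denotes the
ribbon $(W-b+1,1^{a-1},b+1,1^{H-a})$, whose step sequence is
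\[
\sL^{W-b}\,\sD^{a}\,\sL^{b}\,\sD^{H-a}.
\]
We write $r[a,b]$ for its skew Schur function. The label is \emph{standard}
unless
\[
a=H \text{ and } W/2<b<W, \qquad\text{or}\qquad b=W \text{ and } H/2<a<H.
\]
\end{definition}

The standard labels are precisely those listed in
\cite[Proposition~5.1]{MvW}. The next lemma is a special case of the results
of \cite{Gut, TY}, but for ribbons a direct proof is quick.

\begin{lemma}\label{lem:labels}
Up to rotation, every multiplicity-free ribbon has a standard label.
\end{lemma}

\begin{proof}
Given a ribbon $\alpha$, consider the word in which row $k$ reads
$k\,1^{\alpha_k-1}$ for each $k$. It is lattice and fits $\alpha$. Choose a
long row $k$ other than the highest long row, and change its second letter
from $1$ to $2$. The word still fits, because $k\geq2$. It is still lattice,
because it has just two 2's, and the later one comes after both the initial 1
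and a further 1 from the highest long row. All choices of $k$ give the same
content. Hence a multiplicity-free ribbon has at most two long rows and, by
transposition, at most two long columns.

Up to reversal, the runs in its step sequence therefore follow one of the
patterns $\sD\sL$, $\sL\sD\sL$, $\sD\sL\sD$ and $\sL\sD\sL\sD$. In each case
the ribbon has a label. If the label is not standard, then rotation turns it
into the standard label $[H,W-b]$ or $[H-a,W]$.
\end{proof}

\section{The fundamental expansion}\label{sec:expansion}

To each label we now attach a chessboard, whose height and width are
\begin{equation}\label{eq:hw}
h(a)=\min\{2a,\ 2(H-a)+1\}, \qquad w(b)=\min\{2b,\ 2(W-b)+1\}.
\end{equation}
Note that $1\leq h(a)\leq H$ and $1\leq w(b)\leq W$. The \emph{black squares}
of this board form the set
\[
B[a,b]=\{(p,q)\ |\ 1\leq p\leq h(a),\ 1\leq q\leq w(b),\ p+q \text{ is odd}\}.
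\]
For $1\leq p\leq H$ and $1\leq q\leq W$ with $p+q$ odd, define the partition
\[
\nu(p,q)=\bigl(W+1-\down{q},\ 1+\up{q},\ 2^{\up{p}-1},\ 1^{H-p}\bigr).
\]
Its first two parts differ by $W-q$, and exactly $H-p$ of its parts equal 1.
Thus different squares give different partitions. None of them is a hook,
since the second part is at least 2.

\begin{proposition}\label{prop:board}
For every label $[a,b]$, standard or not,
\[
r[a,b]=s_{(W+1,1^H)}+\sum_{(p,q)\in B[a,b]} s_{\nu(p,q)}.
\]
In particular, $[a,b]$ is multiplicity-free.
\end{proposition}

\begin{proof}
Take a lattice word that fits $[a,b]$, and cut it into blocks of lengths
$W-b+1$, $a$, $b$ and $H-a$. We claim that it has the form
\begin{equation}\label{eq:word}
1^{W-b+1}\ \Big|\ 2,3,\ldots,a+1\ \Big|\ 2^{j-\varepsilon}\,
1^{b-j+\varepsilon}\ \Big|\ 2^{\varepsilon},\
\underbrace{3,4,\ldots,i+1}_{i-1\text{ letters}},\
\underbrace{a+2,a+3,\ldots}_{\text{any other letters}}
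\end{equation}
for unique integers $\varepsilon\in\{0,1\}$, $j\geq\varepsilon$ and
$1\leq i\leq a$.

The first block starts with 1 and weakly decreases, so it consists of 1's.
Each letter of the second block exceeds all earlier letters, so the lattice
condition forces $2,3,\ldots,a+1$. The third block weakly decreases from a
letter that is at most $a+1$. That letter is 1 or 2, because $2,\ldots,a+1$
have each occurred exactly once. The fourth block strictly increases and
contains no 1. If $k\geq4$ and $k\neq a+2$, then $k-1$ and $k$ occur equally
often in the first three blocks, so the fourth block can contain $k$ only if
it contains $k-1$. This proves the claim, with $j$ the number of 2's in the
last two blocks.

If $j=0$, then $\varepsilon=0$, and $i=1$ because a second 3 would require a
second 2. The resulting word is lattice and fits the ribbon, and it
contributes $s_{(W+1,1^H)}$.

If $j\geq1$, then we must have
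\begin{equation}\label{eq:bounds}
i\leq a,\qquad i-1+\varepsilon\leq H-a,\qquad
j\leq b,\qquad j-\varepsilon\leq W-b.
\end{equation}
The first inequality is part of the claim, and the second holds because the
fourth block has $H-a$ letters. The third holds because the third block has
$b$ letters and must end in 1 when $\varepsilon=1$. The last is the lattice
condition for the 2's of the third block.

Conversely, let $i,j\geq1$ and $\varepsilon\in\{0,1\}$ satisfy
\eqref{eq:bounds}. Then \eqref{eq:word} defines a word that fits $[a,b]$, and
this word is lattice. Indeed, the last inequality accounts for the 2's of the
third block, a 2 in the fourth block comes directly after a 1, and a second 3
comes after a second 2 since $j\geq1$. Each remaining letter $k$ of the fourth
block is either a first $k$ coming after a $k-1$, or a second $k$ coming after
a second $k-1$. The content of the word is
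\begin{equation}\label{eq:content}
\bigl(W+1-(j-\varepsilon),\ 1+j,\ 2^{i-1},\ 1^{H-(2i-1+\varepsilon)}\bigr).
\end{equation}

Finally, put $p=2i-1+\varepsilon$ and $q=2j-\varepsilon$. This is a bijection
from the triples with $i,j\geq1$ and $\varepsilon\in\{0,1\}$ to the pairs of
positive integers with odd sum. It turns \eqref{eq:content} into $\nu(p,q)$,
and \eqref{eq:bounds} into
\[
\up{p}\leq a,\qquad \down{p}\leq H-a,\qquad
\up{q}\leq b,\qquad \down{q}\leq W-b.
\]
These inequalities say that $p\leq h(a)$ and $q\leq w(b)$, so the result
follows from \eqref{eq:lr}.
\end{proof}

\begin{example}
Figure~\ref{fig:board} shows the partitions $\nu(p,q)$ for $N=12$ and
$\ell=6$. The ribbon $[4,5]=(2,1,1,1,6,1)$ has $h(4)=w(5)=3$, so its board is
the 3-by-3 corner at the top left, and
\[
r[4,5]=s_{711111}+s_{621111}+s_{72111}+s_{63111}+s_{62211}.
\]
The five lattice words all begin $11\,|\,2345$. They continue, respectively,
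with $11111\,|\,6$, \ $21111\,|\,6$, \ $11111\,|\,2$, \ $21111\,|\,2$ and
$21111\,|\,3$.
\end{example}

\begin{figure}[htbp]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c|}
    & b=6   & b=1    & b=5   & b=2    & b=4   & b=3    \\ \hline
a=5 &       & 621111 &       & 531111 &       & 441111 \\ \hline
a=1 & 72111 &        & 63111 &        & 54111 &        \\ \hline
a=4 &       & 62211  &       & 53211  &       & 44211  \\ \hline
a=2 & 7221  &        & 6321  &        & 5421  &        \\ \hline
a=3 &       & 6222   &       & 5322   &       & 4422   \\ \hline
\end{array}
\]
\caption{The partition $\nu(p,q)$ in row $p$ and column $q$, for
$\mathcal{M}_{12,6}$. The board of $[a,b]$ extends from the top left corner to
the row marked $a$ and the column marked $b$.}
\label{fig:board}
\end{figure}

\section{Poset of boards}\label{sec:main}

Following \cite{MvW}, we totally order $\{1,\ldots,H\}$ and $\{1,\ldots,W\}$
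by
\[
H<_h 1<_h H-1<_h 2<_h\cdots
\qquad\text{and}\qquad
W<_w 1<_w W-1<_w 2<_w\cdots .
\]
In the first list, $a$ is in position $2a$ if $a\leq H/2$, and in position
$2(H-a)+1$ otherwise. By \eqref{eq:hw}, its position is $h(a)$. Likewise,
$w(b)$ is the position of $b$ in the second list. So the two orders simply
compare the heights and the widths of boards.

\begin{theorem}[{\cite[Proposition~5.1 and Theorem~5.2]{MvW}}]\label{th:main}
The standard labels represent the elements of $\PNl$, each exactly once. For
standard labels,
\[
[a_1,b_1]\leqs[a_2,b_2]
\quad\text{if and only if}\quad
a_1\leq_h a_2 \text{ and } b_1\leq_w b_2 .
\]
\end{theorem}

\begin{proof}
The partitions $\nu(p,q)$ are distinct, so by Proposition~\ref{prop:board} we
have $[a_1,b_1]\leqs[a_2,b_2]$ if and only if
$B[a_1,b_1]\subseteq B[a_2,b_2]$. This containment certainly holds when
$h(a_1)\leq h(a_2)$ and $w(b_1)\leq w(b_2)$.

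Suppose instead that $p=h(a_1)$ exceeds $h(a_2)$. Then $p\geq2$, so $a_1<H$.
If $p$ is even, then $(p,1)\in B[a_1,b_1]$. If $p$ is odd, then $a_1>H/2$, so
$b_1<W$ because the label is standard; hence $w(b_1)\geq2$ and
$(p,2)\in B[a_1,b_1]$. In both cases we have a black square outside
$B[a_2,b_2]$, and containment fails. The same argument, with rows and columns
exchanged, applies when $w(b_1)>w(b_2)$.

It follows that distinct standard labels have distinct skew Schur functions.
They are multiplicity-free by Proposition~\ref{prop:board}, and they exhaust
$\PNl$ by Lemma~\ref{lem:labels}.
\end{proof}

The boards also give the lattice operations of \cite[Corollary~5.4]{MvW},
together with an interpretation of the meet. We write $\wedge_h,\vee_h$ and
$\wedge_w,\vee_w$ for minimum and maximum in the two total orders.

\begin{corollary}
The poset $\PNl$ is a lattice. For standard labels $[a,b]$ and $[c,d]$, the
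join is represented by $[a\vee_h c,\,b\vee_w d]$, and the meet by the possibly
non-standard label $[a\wedge_h c,\,b\wedge_w d]$. The Schur expansion of the
meet consists of exactly the terms common to $r[a,b]$ and $r[c,d]$.
\end{corollary}

\begin{proof}
The board of $[a\vee_h c,\,b\vee_w d]$ contains both given boards. By
Theorem~\ref{th:main}, it lies inside the board of any standard label that is
above both $[a,b]$ and $[c,d]$, so it gives the join. The remaining assertions
follow from Proposition~\ref{prop:board} and the equality
$B[a\wedge_h c,\,b\wedge_w d]=B[a,b]\cap B[c,d]$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
Proposition~\ref{prop:board} expands every difference $r[a,b]-r[c,d]$, whether
or not it is Schur positive. The right-hand sides of the four identities in
\cite[Lemma~4.1]{MvW} are the sums along, respectively, an even column, an odd
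column, an even row and an odd row of a board. The proposition also shows that
multiplicity-free ribbons with different values of $(N,\ell)$ are
incomparable, since $(W+1,1^H)$ is the only hook in the expansion.
\end{remark}

\begin{remark}
Under containment, the boards themselves form exactly a product of two chains,
with $H$ and $W$ elements. However, a board with a single row or column, of
odd length at least three, ends in a white square. Removing that square does
not change the Schur expansion. These are the boards of the non-standard
labels, and they account for the entire difference between $\PNl$ and the
product of two chains.
\end{remark}

\end{document}
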